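\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\Gr}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Laq}{\operatorname{La}_q}
\newcommand{\Sigmaq}{\Sigma_q}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Forbidden subspace lattices and the parity of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Patk\'os and Tompkins proved that for $q\ge3$ and $n-d$ odd, the $d$ middle layers form a largest $L_d(q)$-free family in the linear lattice $L_n(q)$. They conjectured that these layers are asymptotically optimal for all $q$ and $d$, whatever the parity. We disprove this conjecture. If $q\ge3$ and $d\ge4$, or $q=2$ and $d\ge20$, then
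$\Laq(n,L_d(q))\ge(1+\varepsilon_{q,d})\Sigmaq(n,d)$
whenever $n-d$ is positive and even. For composite $d$ we find the excess up to a factor $1+O(1/q)$. We also extend the exact result for odd $n-d$ to $q=2$, and we show that $\Laq^*(n,L_2(q))=\Sigmaq(n,2)$ for all $n$ when $q\ge7$.
\end{abstract}

\section{Introduction}

Let $L_n(q)$ be the lattice of subspaces of $V=\mathbb F_q^n$, and let $P$ be a finite poset. The image of an order-preserving injection $P\to L_n(q)$ is a \textit{weak copy} of $P$. It is a \textit{strong copy} if the injection is an isomorphism onto its image. We write $\Laq(n,P)$ and $\Laq^*(n,P)$ for the largest size of a family of subspaces with no weak copy and with no strong copy of $P$, respectively, so that $\Laq(n,P)\le\Laq^*(n,P)$. The corresponding problem for the Boolean lattice goes back to Katona and Tarj\'an \cite{KT}. There the middle layers were long expected to be asymptotically optimal for every $P$, until Ellis, Ivan and Leader \cite{EIL} showed that this fails when $P$ is a Boolean lattice of dimension at least $4$. For the linear lattice, see \cite{Gerbner,PT,SS}. We study the case in which $P$ is itself a linear lattice $L_d(q)$.

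We use the following notation. The layer $\mathcal L_i$ consists of the $\Gr ni$ subspaces of dimension $i$. A \textit{point} is a $1$-dimensional subspace, and $[m]_q=\Gr m1$. The $d$ middle layers have total size $\Sigmaq(n,d)=\sum_{i=1}^d\Gr n{\lfloor\frac{n-d}2\rfloor+i}$. They contain no chain of $d+1$ subspaces, so $\Laq(n,L_d(q))\ge\Sigmaq(n,d)$. Throughout, $u=1/q$ and $c_q=\prod_{i\ge1}(1-u^i)=1-u+O(u^2)$. The product formula for Gaussian coefficients gives
\begin{equation}\label{eq:gauss}
\Gr ni\le c_q^{-1}q^{i(n-i)},
\qquad\text{and}\qquad
\Gr ni\ge q^{n+1-2i}\Gr n{i-1}\quad\text{if }1\le i\le\tfrac{n+1}2 .
\end{equation}

Patk\'os and Tompkins \cite[Theorem 2]{PT} proved that $\Laq^*(n,L_d(q))=\Sigmaq(n,d)$ if $q\ge3$, $d\ge2$ and $n-d$ is positive and odd. They remarked that exact equality can fail in other cases, and proposed the following.

\begin{conjecture}[\cite{PT}]\label{conj}
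Fix a prime power $q$ and $d\ge2$. Then $\Laq^*(n,L_d(q))=(1+o(1))\Sigmaq(n,d)$ as $n\to\infty$.
\end{conjecture}

\bigskip

Our main result refutes Conjecture~\ref{conj} over every finite field, even for weak copies.

\begin{theorem}\label{thm:false}
Suppose that $q\ge3$ and $d\ge4$, or that $q=2$ and $d\ge20$. There is an $\varepsilon=\varepsilon(q,d)>0$ such that
\[
\Laq^*(n,L_d(q))\ge\Laq(n,L_d(q))\ge(1+\varepsilon)\Sigmaq(n,d)
\]
for every $n\ge d+2$ with $n\equiv d\pmod 2$.
\end{theorem}

If $n=2a+d$, then $\Sigmaq(n,d)$ counts the layers $\mathcal L_{a+1},\dots,\mathcal L_{a+d}$. The first unused layer $\mathcal L_a$ is thus the natural unit for the excess. On this scale, our construction has the correct leading term whenever $d$ is composite.

\begin{theorem}\label{thm:size}
Let $d$ be composite, $a\ge d/2$ and $n=2a+d$. Then both $\Laq(n,L_d(q))$ and $\Laq^*(n,L_d(q))$ are of the form
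\[
\Sigmaq(n,d)+\left(\frac1q+O\Bigl(\frac1{q^2}\Bigr)\right)\Gr na,
\]
where the implied constant is absolute.
\end{theorem}

The construction reduces the problem to covering incident pairs of subspaces, and it uses several ideas from finite geometry. For $d=4$ we use a set of maximal isotropic subspaces that is known as the extension of an ovoid in the dual polar space $DW(5,q)$ (see \cite{DeBruyn}), with some redundant members deleted. For larger $d$ we use the blocking property of geometric spreads, studied by Beutelspacher and Ueberberg \cite{BU}. Our recursions through quotient spaces are of the kind used for blocking sets by Eisfeld and Metsch \cite{EM} and by Kov\'acs, Nagy and Szab\'o \cite{KNS}. Selecting subspaces by their position relative to a fixed subspace is also the basis of the two-level construction in \cite{PT}.

\smallskip

For odd $n-d$, we remove the restriction on the field.

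\begin{theorem}\label{thm:odd}
Let $q=2$ and $d\ge2$, and let $n-d$ be positive and odd. Then $\Laq^*(n,L_d(q))=\Laq(n,L_d(q))=\Sigmaq(n,d)$, and the union of the $d$ middle layers is the only extremal family.
\end{theorem}

Together with \cite[Theorem 2]{PT}, Theorems~\ref{thm:false} and~\ref{thm:odd} show that the parity condition is exactly the right one.

\begin{cor}
Let $q$ and $d$ be as in Theorem~\ref{thm:false}, and let $n>d$. Then $\Laq(n,L_d(q))=\Sigmaq(n,d)$ if and only if $n-d$ is odd. The same holds for $\Laq^*(n,L_d(q))$.
\end{cor}

Finally, some lower bound on $d$ is needed in Theorem~\ref{thm:false}. The poset $L_2(q)$ is the generalized diamond $D_{q+1}$. By \cite[Theorem 3]{PT}, we have $\Laq^*(n,D_{q+1})=\Sigmaq(n,2)$ for odd $n$, while for $n=2m$ some maximum strong $D_{q+1}$-free family lies in $\mathcal L_{m-1}\cup\mathcal L_m\cup\mathcal L_{m+1}$. The value for even $n$ was left open there. We determine it for all but four fields.

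\begin{theorem}\label{thm:diamond}
If $q\ge7$, then $\Laq^*(n,L_2(q))=\Laq(n,L_2(q))=\Sigmaq(n,2)$ for every $n\ge2$.
\end{theorem}

The proof starts from the three-layer reduction and from the counting argument behind the Bose--Burton theorem \cite{BB}. We apply that argument from above and from below simultaneously, and combine it with the spectral gap of the Grassmann graph.

Our results leave Conjecture~\ref{conj} undecided in three cases, in each of them only for even $n-d$: for $d=3$, for $d=2$ with $q\le5$, and for $q=2$ with $4\le d\le19$.

\section{An $L_d(q)$-free family on $d+1$ levels}

Let $d,a\ge1$, and let $W$ be a vector space of dimension $d+a+1$. A family $\M$ of nonzero subspaces of $W$ is a \textit{$(d,a)$-cover} if for every $(d+1)$-space $C\le W$ and every point $x\le C$ there is a $B\in\M$ with $x\le B\le C$. Define the weight of a subspace by
\[
\omega_{d,a}(B)=q^{-d-1-(a-1)\dim B},
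\]
and let $\mu(d,a)$ be the least total weight of a $(d,a)$-cover. The set of all points is a cover of weight
\[
\lambda(d,a)=1+u+\dots+u^{d+a}<\frac1{1-u}.
\]
Put $\theta(d,a)=\lambda(d,a)-\mu(d,a)\ge0$. The first lemma turns any cover that is lighter than the set of all points into a large family.

\begin{lemma}\label{lem:transfer}
If $n=2a+d$, then $\Laq(n,L_d(q))\ge\Sigmaq(n,d)+\theta(d,a)\,q^{a(a+d)}$.
\end{lemma}

\begin{proof}
Fix $W\le V$ of dimension $d+a+1$, hence of codimension $a-1$, and a $(d,a)$-cover $\M$ of minimum weight in $W$. Obtain $\F$ from $\mathcal L_a\cup\dots\cup\mathcal L_{a+d}$ by deleting
\begin{itemize}
\item every $U\in\mathcal L_a$ with $U+W\ne V$, and
\item every $U$ with $U+W=V$ and $U\cap W\in\M$.
\end{itemize}

Suppose that $\F$ contains a weak copy of $L_d(q)$. Its least member $A$ and its greatest member $C$ must have dimensions $a$ and $a+d$. The interval $[A,C]$ has exactly $|L_d(q)|$ elements, so it is contained in $\F$. As $A\in\F$, we have $A+W=V$. Hence $A\cap W$ is a point and $\dim(C\cap W)=d+1$. Choose $B\in\M$ with $A\cap W\le B\le C\cap W$. Then $U=A+B$ lies in $[A,C]$, and it satisfies $U+W=V$ and $U\cap W=B$. So $U$ was deleted, a contradiction.

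For a given $B\le W$, the subspaces $U$ with $U+W=V$ and $U\cap W=B$ correspond to the complements of $W/B$ in $V/B$. Their number is
\[
q^{(a-1)(d+a+1-\dim B)}=q^{a(a+d)}\omega_{d,a}(B).
\]
Thus $q^{a(a+d)}\lambda(d,a)$ members of $\mathcal L_a$ survive the first deletion, and the second deletion removes at most $q^{a(a+d)}\mu(d,a)$ subspaces.
\end{proof}

Next we show how to increase either parameter.

\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item We have $\mu(d+1,a)\le1+u\mu(d,a)$, and hence $\theta(d+1,a)\ge u\theta(d,a)$.
\item If $a\ge r\ge1$, then $\mu(d,a)\le\mu(d,r)+u^{r+1}/(1-u)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, fix a hyperplane $H$ in a space of dimension $d+a+2$. Take all $q^{d+a+1}$ points outside $H$, together with a $(d,a)$-cover in $H$. Every $(d+2)$-space meets $H$ in dimension at least $d+1$, so this is a $(d+1,a)$-cover. The points have total weight $1$, and $\omega_{d+1,a}=u\,\omega_{d,a}$. The statement about $\theta$ follows from $\lambda(d+1,a)=1+u\lambda(d,a)$.

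For the second part, it suffices to prove that $\mu(d,a)\le\mu(d,a-1)+u^a/(1-u)$ for $a\ge2$. Fix a point $z$ of $W$ and a $(d,a-1)$-cover in $W/z$. For each of its members $B'$, take the $q^{\dim B'}$ subspaces of $W$ that do not contain $z$ and map onto $B'$. Their total weight is $\omega_{d,a-1}(B')$, and these subspaces cover all pairs $x\le C$ with $z\not\le C$. The remaining pairs are covered by the $2$-spaces through $z$, whose total weight is $[d+a]_q\,q^{-d+1-2a}<u^a/(1-u)$.
\end{proof}

The following cover suffices for all $q\ge3$.

\begin{lemma}\label{lem:symp}
For every prime power $q$, we have $\mu(4,1)\le(1+u^2)^2$.
\end{lemma}

\begin{proof}
Equip $W=\mathbb F_q^6$ with a nondegenerate alternating form, and call a totally isotropic $3$-space a \textit{generator}. Every totally isotropic $2$-space lies in $q+1$ generators, and every point lies in $(q+1)(q^2+1)$ generators.

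Fix a point $z$. We may identify $z^\perp/z$ with $\mathbb F_{q^2}^2$, carrying the form $\Tr(v_0v_1'-v_1v_0')$. The $1$-dimensional $\mathbb F_{q^2}$-subspaces then give a set $\mathcal S$ of $q^2+1$ generators through $z$, such that every point of $z^\perp$ other than $z$ lies in exactly one of them. Let $\M$ consist of the generators $G$ of the following two types:
\begin{enumerate}
\item[(i)] $z\le G$ and $G\notin\mathcal S$;
\item[(ii)] $z\not\le G$ and $(G\cap z^\perp)+z\in\mathcal S$.
\end{enumerate}
There are $q(q^2+1)$ generators of type (i). Each $T\in\mathcal S$ has $q^2$ two-dimensional subspaces not containing $z$, and each of these lies in $q$ generators other than $T$. These are exactly the generators of type (ii). Hence $|\M|=(q+q^3)(q^2+1)$, and $\M$ has weight $q^{-5}|\M|=(1+u^2)^2$.

We claim that every totally isotropic $2$-space $L$ lies in a member of $\M$. If $z\le L$, then $L$ lies in $q$ generators of type (i). If $z\not\le L$ and $L\le z^\perp$, then either $L+z$ has type (i), or $L+z\in\mathcal S$ and $L$ lies in $q$ generators of type (ii). In the remaining case, write $L=x+y$, where $x=L\cap z^\perp$ and $y$ is a point outside $z^\perp$. Take $T\in\mathcal S$ containing $x$. The $2$-space $T\cap y^\perp$ contains $x$ but not $z$, so $(T\cap y^\perp)+y$ is a generator of type (ii) containing $L$. This proves the claim.

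Now let $x$ be a point of a hyperplane $C=y^\perp$. Then $x+y$ is totally isotropic, so it lies in some $G\in\M$. We obtain $x\le G=G^\perp\le y^\perp=C$, and therefore $\M$ is a $(4,1)$-cover.
\end{proof}

For $q=2$ and for Theorem~\ref{thm:size} we need a more general construction.

\begin{lemma}\label{lem:spread}
Let $k\ge2$, $r\ge1$, $d=k(r+1)$ and $Q=q^k$. Then
\[
\mu(d,r)\le\frac Q{Q-1}+\frac1{Q(q-1)}+\sum_{m=1}^ru^{m+1}\mu(d-2,m).
\]
\end{lemma}

\begin{proof}
Let $\K=\mathbb F_Q$, and let $\Tr:\K\to\mathbb F_q$ be the trace. Take $W=\mathbb F_q\oplus\K^{r+1}\oplus\mathbb F_q^r$, and write its vectors as $(t,v,p)$ with $v=(v_0,\dots,v_r)$. Put $H=\{t=0\}$ and $Z=\{t=0,\ v=0\}$. We build the cover from three families.

\smallskip
\textit{The first family.} For $y,v\in\K^{r+1}$, let
\[
\beta(y,v)=\bigl(\Tr(y_0v_i-y_iv_0)\bigr)_{i=1}^r\in\mathbb F_q^r.
\]
For $y\in\K^{r+1}$, $p\in\mathbb F_q^r$ and a $1$-dimensional $\K$-subspace $\Lambda$ of $\K^{r+1}$, take the $(k+1)$-space
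\[
B(y,p,\Lambda)=\langle(1,y,p)\rangle+\{(0,v,\beta(y,v)):v\in\Lambda\}.
\]
Since $\beta$ vanishes on $\Lambda\times\Lambda$, we have $B(y+v,\,p+\beta(y,v),\,\Lambda)=B(y,p,\Lambda)$ for all $v\in\Lambda$. So there are at most $\frac{Q^{r+1}-1}{Q-1}\,Q^rq^r$ such subspaces. Each has weight $Q^{-2r}q^{-r}$, and their total weight is less than $Q/(Q-1)$.

This family covers every pair $x\le C$ with $x\not\le H$. Indeed, write $x=\langle(1,y,p)\rangle$. The subspace $C$ is defined by $r$ linear equations. Every $\mathbb F_q$-linear functional on $\K^{r+1}$ is the trace of a $\K$-linear one. Hence the condition $(0,v,\beta(y,v))\in C$ takes the form $\Tr f_1(v)=\dots=\Tr f_r(v)=0$, with $\K$-linear $f_1,\dots,f_r$. These $r$ functionals vanish on a common $\Lambda$, and then $x\le B(y,p,\Lambda)\le C$.

It also covers every pair with $x=\langle(0,v,p)\rangle$, $v_0\ne0$ and $C\cap Z=0$. In this case $C$ projects isomorphically onto $\mathbb F_q\oplus\K^{r+1}$. So there are $\eta_1,\dots,\eta_r\in\K$ such that, for every $\xi\in\K$, the vector of $C$ above $(0,\xi v)$ has third component $(\Tr(\xi\eta_i))_{i=1}^r$. This equals $\beta(y,\xi v)$ if we put $y_0=0$ and $y_i=-\eta_i/v_0$ for $i\ge1$. As $C$ contains a vector $(1,y,p')$, we get $x\le B(y,p',\K v)\le C$.

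\smallskip
\textit{The second family.} Take all points of the subspace $\{t=0,\ v_0=0\}$. Their total weight is $[d+r-k]_q\,q^{-d-r}<1/(Q(q-1))$.

\smallskip
\textit{The third family.} Only the pairs with $x\le H$ and $C\cap Z\ne0$ remain. Fix a chain $Z=Z_0>Z_1>\dots>Z_r=0$. For $1\le m\le r$, the space $H/Z_{m-1}$ has dimension $d+m-1$, so it carries a $(d-2,m)$-cover $\M_m$ of weight $\mu(d-2,m)$. For each $B'\in\M_m$, take all complements of $Z_m$ in the preimage $\widetilde B\le H$ of $B'$. If $b=\dim B'$, these complements have dimension $b+1$, and their total weight is
\[
q^{(r-m)(b+1)}q^{-d-1-(r-1)(b+1)}=u^{m+1}\omega_{d-2,m}(B').
\]

Given a remaining pair, choose $m$ with $C\cap Z_{m-1}\ne0$ and $C\cap Z_m=0$. Then $C\cap Z_{m-1}$ is a point, so the image of $C\cap H$ in $H/Z_{m-1}$ has dimension at least $d-1$. Therefore some $B'\in\M_m$ lies in this image and contains the image of $x$. The subspace $C\cap\widetilde B$ contains $x$, meets $Z_m$ trivially, and maps onto $B'$. Since $(C\cap Z_{m-1})+Z_m=Z_{m-1}$, it is a complement of $Z_m$ in $\widetilde B$. So it belongs to the third family.
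\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Write $n=2a+d$. By \eqref{eq:gauss}, we have $\Sigmaq(n,d)\le d\,c_q^{-1}q^{d^2/4}q^{a(a+d)}$. In view of Lemma~\ref{lem:transfer}, it suffices to bound $\theta(d,a)$ below by a positive number that does not depend on $a$. By the first part of Lemma~\ref{lem:rec}, we need only treat $d=4$ for $q\ge3$, and $d=20$ for $q=2$.

If $q\ge3$, then Lemmas~\ref{lem:rec} and~\ref{lem:symp} give, for all $a\ge1$,
\begin{align*}
\theta(4,a)&\ge1+u+u^2+u^3+u^4-(1+u^2)^2-\frac{u^2}{(1-u)^2}\\
&=u\left(1-u+u^2-\frac u{(1-u)^2}\right)\ge u\left(\frac79-\frac34\right)=\frac1{36q}.
\end{align*}

Let $q=2$, so that $\mu<2$ for all parameters. Lemma~\ref{lem:spread} with $r=1$ and $k=6,7,8,9$ successively gives
\[
\mu(12,1)<1.532,\qquad\mu(14,1)<1.4,\qquad\mu(16,1)<1.36,\qquad\mu(18,1)<1.35 .
\]
With $(k,r)=(6,2)$ and then $(k,r)=(5,3)$, it gives
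\begin{align*}
\mu(18,2)&\le\frac{64}{63}+\frac1{64}+\frac{1.36}4+\frac28<1.63,\\
\mu(20,3)&\le\frac{32}{31}+\frac1{32}+\frac{1.35}4+\frac{1.63}8+\frac2{16}<1.73 .
\end{align*}
By Lemma~\ref{lem:rec}, we get $\mu(20,a)<1.73+\frac14=1.98$ for $a\ge3$, and $\mu(20,a)\le\frac32+\frac14\mu(18,a)<1.91$ for $a\le2$. Since $\lambda(20,a)>1.99$, we conclude that $\theta(20,a)>0.01$ for all $a\ge1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}]
Write $d=k(r+1)$ with $k\ge2$ and $r\ge1$, so that $r\le a$. Lemmas~\ref{lem:rec} and~\ref{lem:spread}, with the bound $\mu(d-2,m)<2$, give $\mu(d,a)\le1+O(u^2)$. Thus $\theta(d,a)\ge u-O(u^2)$. Now apply Lemma~\ref{lem:transfer} and the inequality $q^{a(a+d)}\ge c_q\Gr na$.
\end{proof}

\section{Upper bounds for a forbidden subspace lattice}

We first prove Theorem~\ref{thm:diamond}, and then turn to general $d$. Let $n=2m\ge4$, and let $\F\subseteq\mathcal L_{m-1}\cup\mathcal L_m\cup\mathcal L_{m+1}$ contain no strong copy of $L_2(q)$. A subspace is \textit{missing} if it is not in $\F$.

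Let $A<B<C$ be a uniformly random chain with dimensions $m-1,m,m+1$. Let $f_A,f_B,f_C$ be the indicators that these subspaces belong to $\F$, and put $K=[m]_q$. Define $y=y(A)$ and $z=z(C)$ so that $Ky$ missing $m$-spaces contain $A$, and $Kz$ missing $m$-spaces lie in $C$. Set
\[
\alpha=\E(1-f_A\mid B),\qquad\gamma=\E(1-f_C\mid B),\qquad
s=f_A\max\{1-y,0\},\qquad t=f_C\max\{1-z,0\}.
\]
Every $m$-space has $K$ hyperplanes, so the number of missing $m$-spaces is $\Gr n{m-1}\E y$. Consequently,
\[
\Delta:=\frac{\Sigmaq(n,2)-|\F|}{\Gr n{m-1}}=\E F,
\qquad\text{where}\qquad F=\alpha+\gamma-1+\E(y\mid B).
\]

Both $K^2\E(y\mid B)$ and $K^2\E(z\mid B)$ count each missing $m$-space that meets $B$ in dimension $m-1$ once, and count $B$ itself $K$ times if it is missing. So $\E(y\mid B)=\E(z\mid B)$. This makes $F$ invariant under the duality $U\mapsto U^\perp$, which exchanges the roles of $A$ and $C$. Since $f_A-y\le s$ and $f_C-z\le t$, we obtain
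\begin{equation}\label{eq:F}
F\ge\gamma-\E(s\mid B),\qquad F\ge\alpha-\E(t\mid B).
\end{equation}

Call the pair $(A,C)$ \textit{full} if all $q+1$ subspaces strictly between $A$ and $C$ are in $\F$. If $s>0$ and $B\in\F$, let $h$ be the probability that $(A,C)$ is full, conditional on $A$ and $B$, and put $e=h-s$. In all other cases put $h=e=0$. Define $h'$ and $e'$ dually, using $t$.

Suppose that $s>0$, so that $A\in\F$ and $y=1-s$. In the projective space of $V/A$ there are $qK+1$ points, of which $Ky$ are missing, and each point is on $K$ lines. If $B\in\F$, then at most $Ky$ of the lines through $B$ contain a missing point. Also, $C$ is missing whenever $(A,C)$ is full. Thus, whenever $s>0$,
\begin{equation}\label{eq:link}
\E(1-f_B\mid A)\le u(1-s),
\qquad\text{and}\qquad
s\le h\le\gamma\quad\text{if }B\in\F .
\end{equation}
The dual statements hold when $t>0$.

\begin{lemma}\label{lem:excess}
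We have $\Delta\ge\frac u{2(1+u)}\bigl(G(s)+G(t)\bigr)$, where
\[
G(s)=(1-5u+2u^2)\,\E s-(1-3u)\,\E s^2 .
\]
\end{lemma}

\begin{proof}
Fix $B\in\F$, and put $\eta=\E(e\mid B)$ and $\eta'=\E(e'\mid B)$. Assume by duality that $\eta'\le\eta$. By \eqref{eq:link}, we have $\E(h\mid B)\le(1-\alpha)\gamma$ and $0\le\eta\le\gamma$. So \eqref{eq:F} gives
\[
F\ge\gamma-\E(h\mid B)+\eta\ge\alpha\gamma+\eta\ge\alpha\eta'+\gamma\eta\ge\E(he+h'e'\mid B).
\]
If $B$ is missing, \eqref{eq:F} gives $F\ge-\frac12\E(s+t\mid B)$. Combining the two cases and using \eqref{eq:link}, we get
\begin{equation}\label{eq:Delta}
\Delta\ge\E\Bigl(he-\frac u2s(1-s)\Bigr)+\E\Bigl(h'e'-\frac u2t(1-t)\Bigr).
\end{equation}

Now fix $A$ with $s>0$, and work in the projective space of $V/A$. Let $\ell$ be a full line, that is, a line without missing points. There are $K'=(K-1)/q$ planes through $\ell$, and they partition the points outside $\ell$. If such a plane has $j$ missing points, then at most $qj+1$ of its lines contain one of them, because every point after the first adds at most $q$ new lines. So the plane has at least $q^2+q-1-qj$ full lines other than $\ell$. Summing over the planes gives
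\[
K\sum_{B\in\ell}h(A,B)\ge q+1+(q^2+q-1)K'-qKy=(q+1)K-K'-qKy .
\]
Hence $\sum_{B\in\ell}h(A,B)\ge1-u+qs$, that is, $\sum_{B\in\ell}e(A,B)\ge1-u-s$.

By \eqref{eq:link}, a random line is full with probability $\E(h\mid A)\ge(1-u)s$. Therefore
\[
\E(he\mid A)=\E\bigl(\mathbf 1_{(A,C)\text{ is full}}\cdot e\mid A\bigr)\ge\frac{(1-u)s(1-u-s)}{q+1},
\]
where the inequality is trivial if $s>1-u$. Substituting this bound and its dual into \eqref{eq:Delta} proves the lemma.
\end{proof}

It remains to show that $\E s^2$ is small compared with $\E s$. The Grassmann graph on $\mathcal L_k$, where $k\le n/2$, has eigenvalues $q^{j+1}[k-j]_q[n-k-j]_q-[j]_q$ for $0\le j\le k$. The eigenspace for $j=0$ consists of the constant functions \cite[Theorem 9.3.3]{BCN}.

Let $N$ be the inclusion matrix of $\mathcal L_{m-1}$ versus $\mathcal L_m$. Then $NN^{\mathsf T}$ is the adjacency matrix of this graph for $k=m-1$, plus $[m+1]_q$ times the identity. Its eigenvalues are thus $q^j[m-j]_q[m+1-j]_q$, and those with $j\ge1$ are at most $u[m]_q[m+1]_q$. It follows that every real function $\varphi$ of $A$, and dually every real function of $C$, satisfies
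\begin{equation}\label{eq:gap}
\E\bigl(\E(\varphi\mid B)^2\bigr)\le u\,\E\varphi^2+(1-u)(\E\varphi)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
The case $n=2$ is trivial. By \cite[Theorem 3]{PT}, as stated in the introduction, it suffices to prove $\Delta\ge0$ in the setting above. Suppose that $\Delta<0$. Then \eqref{eq:F} gives $\E\gamma<\E s$ and $\E\alpha<\E t$.

The dual of \eqref{eq:link} yields $(1-u)\E t\le\E(f_Bt)\le\E\bigl(\sqrt\alpha\;\E(\sqrt t\mid B)\bigr)$. Since $t$ vanishes on missing subspaces, we have $(\E\sqrt t)^2\le(1-\E\gamma)\E t$. So the Cauchy--Schwarz inequality and \eqref{eq:gap} give
\[
(1-u)^2(\E t)^2\le\E\alpha\cdot\E t\cdot\bigl(u+(1-u)(1-\E\gamma)\bigr).
\]
As $\E\alpha<\E t$, this implies $(1-u)\E\gamma\le2u$. Using \eqref{eq:link} and $u\le1/7$, we get
\[
(1-u)\E s\le\E(f_Bs)\le\E\gamma\le\tfrac13 .
\]

Similarly, \eqref{eq:link} gives $(1-u)\E s^2\le\E(f_Bs^2)\le\E\bigl(\gamma\,\E(s\mid B)\bigr)$. We apply the Cauchy--Schwarz inequality, and then \eqref{eq:gap} to both $1-f_C$ and $s$, to obtain
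\[
(1-u)^2(\E s^2)^2\le\E\gamma\,\bigl(u+(1-u)\E\gamma\bigr)\bigl(u\,\E s^2+(1-u)(\E s)^2\bigr).
\]
Put $\rho=\E s^2/\E s\le1$. Dividing by $(\E s)^2$ and using $\E\gamma<\E s$, we find
\[
\tfrac{36}{49}\rho^2\le3u\left(u+\tfrac13\right)\le\tfrac{10}{49}.
\]
Hence $\rho<4/7$, and
\[
G(s)\ge\Bigl(1-5u+2u^2-\tfrac47(1-3u)\Bigr)\E s=\tfrac17(1-7u)(3-2u)\,\E s\ge0 .
\]
Dually, $G(t)\ge0$. Lemma~\ref{lem:excess} now gives $\Delta\ge0$, a contradiction.
\end{proof}

\bigskip

For general $d$, we count missing subspaces in a random copy of $L_d(q)$, following \cite[Lemma 3]{PT}. Let $\F\subseteq L_n(q)$ contain no strong copy of $L_d(q)$, and let $x_r$ be the proportion of missing subspaces in $\mathcal L_r$.

Given $0\le r_0<\dots<r_d\le n$, choose uniformly at random subspaces $A,E,X_1,\dots,X_d$ whose sum is direct, with $\dim A=r_0$, $\dim E=d$ and $\dim X_i=r_i-r_{i-1}-1$. Send each $i$-space $U\le E$ to $A\oplus X_1\oplus\dots\oplus X_i\oplus U$. The result is a strong copy of $L_d(q)$ in which every element of rank $i$ is uniformly distributed on $\mathcal L_{r_i}$. At least one of its elements is missing, so
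\begin{equation}\label{eq:copy}
\sum_{i=0}^d\Gr dix_{r_i}\ge1 .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:size}]
By \eqref{eq:gauss} and the symmetry of the layers, we have
\[
\Gr n{a+i}\ge q^{i(d-i)}\Gr na\ge c_q\Gr di\Gr na\qquad(0\le i\le d).
\]
So \eqref{eq:copy} with $r_i=a+i$ shows that at least $c_q\Gr na$ members of $\mathcal L_a\cup\dots\cup\mathcal L_{a+d}$ are missing. Again by \eqref{eq:gauss}, the other layers have at most $2\Gr na/(q^{d+1}-1)$ members altogether. Hence
\[
|\F|\le\Sigmaq(n,d)+\Bigl(1-c_q+\frac2{q^{d+1}-1}\Bigr)\Gr na .\qedhere
\]
\end{proof}

From now on $q=2$ and $n=2a+d-1$ with $a\ge1$. The middle layers have dimensions $r_j=a+j-1$ for $1\le j\le d$. The layers below them have total size $S=\sum_{r<a}\Gr nr$, and so do the layers above them. For $q=2$ and large $n$, the coefficient of $x_{r_1}$ in \eqref{eq:copy} is slightly too large for the argument of \cite{PT}. We reduce it by allowing for copies with several missing atoms.

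\begin{lemma}\label{lem:binary}
There are numbers $b_1,\dots,b_d$ such that
\begin{align}
x_r+\sum_{j=1}^db_jx_{r_j}&\ge1&&(0\le r<a),\label{eq:low}\\
S(b_j+b_{d+1-j})&<\Gr n{r_j}&&(1\le j\le d).\label{eq:cap}
\end{align}
These numbers depend only on $n$ and $d$.
\end{lemma}

\begin{proof}
If $a=1$, take $b_j=\Gr dj$. Then \eqref{eq:low} is \eqref{eq:copy}, while \eqref{eq:cap} follows from $S=1$ and $\Gr{d+1}j=2^j\Gr dj+\Gr d{j-1}$.

Let $a\ge2$, and put $T=2^d-1$ and $w=T-\frac34$. Take the random copy with dimensions $r<r_1<\dots<r_d$, and condition on $A$ and $A'=A\oplus X_1$. There are $R=2^{a+d}-1$ subspaces of dimension $a$ containing $A'$, and any two atoms of the copy form a uniformly random pair of distinct such subspaces. Let $\xi$ be the proportion of these $R$ subspaces that are missing.

If some atom is missing, then either the first atom is missing, or it is present and one of the other $T-1$ is missing. Since $(T-1)/(R-1)\le2^{-a}\le\frac14$, the conditional probability that some atom is missing is at most
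\[
\xi+(T-1)\frac R{R-1}\,\xi(1-\xi)\le\xi+w\xi(1-\xi)\le w\xi+\frac1{4w}.
\]
Whenever $A\in\F$, an atom or an element of higher rank must be missing. As $\E\xi=x_{r_1}$, we get
\[
1-x_r\le\frac{1-x_r}{4w}+wx_{r_1}+\sum_{j=2}^d\Gr djx_{r_j}.
\]
This is \eqref{eq:low} with
\[
\tau=\frac{4w}{4w-1}=1+\frac1{4(T-1)},\qquad b_1=\tau w,\qquad b_j=\tau\Gr dj\quad(j\ge2).
\]

In proving \eqref{eq:cap}, we may assume by symmetry that $j\le(d+1)/2$. By \eqref{eq:gauss}, we have $S<\Gr n{a-1}/(1-2^{-d-2})$ and $\Gr n{r_j}\ge2^{j(d+1-j)}\Gr n{a-1}$. So it suffices to show that
\[
b_j+b_{d+1-j}\le(1-2^{-d-2})\,2^{j(d+1-j)}.
\]
For $j=1$, the right side is $T+\frac34$. Since $T\ge3$, the left side is
\[
\tau(w+1)=T+\frac14+\frac{T+1/4}{4(T-1)}\le T+\frac{21}{32}.
\]

For $j\ge2$ we have $d\ge3$, so $\tau\le\frac{25}{24}$ and $1-2^{-d-2}\ge\frac{31}{32}$. As $\frac{25}{24}\cdot\frac78<\frac{31}{32}$, we need only check that
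\[
2^{-j(d+1-j)}\left(\Gr dj+\Gr d{j-1}\right)\le\frac78 .
\]
If $j=2$, the left side is $\frac23(1-2^{-d})(1+2^{2-d})$, which equals $\frac78$ for $d=3$ and is at most $\frac56$ for $d\ge4$. If $j\ge3$, then by \eqref{eq:gauss} and $c_2>2/7$ it is at most $\frac72\bigl(2^{-j}+2^{-(d+1-j)}\bigr)\le\frac78$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Applying \eqref{eq:low} to $\{U^\perp:U\in\F\}$ gives $x_r+\sum_jb_{d+1-j}x_{r_j}\ge1$ for $r\ge a+d$. Multiply each of these inequalities, and each inequality in \eqref{eq:low}, by the corresponding $\Gr nr$, and add them all. We obtain
\[
\sum_{r\notin\{r_1,\dots,r_d\}}\Gr nrx_r+S\sum_{j=1}^d(b_j+b_{d+1-j})x_{r_j}\ge2S .
\]
By \eqref{eq:cap}, at least $2S$ subspaces are missing, so $|\F|\le\Sigmaq(n,d)$. Since \eqref{eq:cap} is strict, equality forces $x_{r_j}=0$ for every $j$. In that case $\F$ is the union of the $d$ middle layers.
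\end{proof}

\noindent\textbf{Remark.} The upper bound in Theorem~\ref{thm:size} holds for every $d\ge2$. If $d\ge5$ is prime, then $d-1$ is composite, and the first part of Lemma~\ref{lem:rec} gives $\theta(d,a)\ge u^2-O(u^3)$ for $a\ge d/2$. For such $d$, the excess over $\Sigmaq(n,d)$, in units of $\Gr na$, therefore lies between $q^{-2}-O(q^{-3})$ and $q^{-1}+O(q^{-2})$. We have not determined its order of magnitude.

\begin{thebibliography}{99}

\bibitem{BU}
A. Beutelspacher, J. Ueberberg, A characteristic property of geometric $t$-spreads in finite projective spaces, \textit{European J. Combin.} \textbf{12} (1991), 277--281.

\bibitem{BB}
R.C. Bose, R.C. Burton, A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes, \textit{J. Combinatorial Theory} \textbf{1} (1966), 96--104.

\bibitem{BCN}
A.E. Brouwer, A.M. Cohen, A. Neumaier, \textit{Distance-Regular Graphs}, Springer, Berlin, 1989.

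\bibitem{DeBruyn}
B. De Bruyn, Hyperplanes of symplectic dual polar spaces: a survey, \textit{Innov. Incidence Geom.} \textbf{15} (2017), 207--228.

\bibitem{EM}
J. Eisfeld, K. Metsch, Blocking $s$-dimensional subspaces by lines in $\mathrm{PG}(2s,q)$, \textit{Combinatorica} \textbf{17} (1997), 151--162.

\bibitem{EIL}
D. Ellis, M.-R. Ivan, I. Leader, Tur\'an densities for daisies and hypercubes, \textit{Bull. London Math. Soc.} \textbf{56} (2024), 3838--3853.

\bibitem{Gerbner}
D. Gerbner, The covering lemma and $q$-analogues of extremal set theory problems, \textit{Ars Math. Contemp.} \textbf{24} (2024), Paper No.~1.07.

\bibitem{KT}
G.O.H. Katona, T.G. Tarj\'an, Extremal problems with excluded subgraphs in the $n$-cube, in \textit{Graph Theory}, Lecture Notes in Math. 1018, Springer, Berlin, 1983, 84--93.

\bibitem{KNS}
B. Kov\'acs, Z.L. Nagy, D.R. Szab\'o, Blocking planes by lines in $\mathrm{PG}(n,q)$, arXiv:2410.07937.

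\bibitem{PT}
B. Patk\'os, C. Tompkins, Forbidden subposet problems in the linear lattice, arXiv preprint, September 2026.

\bibitem{SS}
G. Sarkis, S. Shahriari and PCURC, Diamond-free subsets in the linear lattices, \textit{Order} \textbf{31} (2014), 421--433.

\end{thebibliography}

\end{document}
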